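\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\Ww}{{\cal W}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Ran}{{\rm Ran}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Sig}{{\rm Sig}}

\title{A direct proof of the signature formula\\
for the line-gapped spectral localizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Cerjan, Koekenbier and Schulz-Baldes, the strong invariant
of a line-gapped lattice Hamiltonian is half the signature of a finite
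non-hermitian matrix, the spectral localizer. This note gives a short
self-contained proof, based on a dimension count and a monotonicity estimate
for a linear differential equation. It needs no spectral flow, no $K$-theory
and no reduction to selfadjoint Hamiltonians, and it covers a larger range
of parameters.
\end{abstract}

\section{Overview}
\label{sec-Overview}

Loring and Schulz-Baldes \cite{LS1,LS2} discovered that the index pairing of
a gapped selfadjoint Hamiltonian can be read off from the signature of a
finite matrix. Their $K$-theoretic proof was followed by proofs using
spectral flow \cite{LS3,LSS,DSW} and $KK$-theory \cite{Kaad,Dun}. Berkolaiko,
Shapiro and White \cite{BSW} gave an elementary spectral flow argument in
dimensions one and two. The extension to non-hermitian Hamiltonians with a
line-gap is Theorem~1 of Cerjan, Koekenbier and Schulz-Baldes \cite{CKS}.
Their proof, the only one known to me, deforms the Hamiltonian to a
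selfadjoint one and then invokes the selfadjoint theorem. Here the
non-hermitian result is proved from scratch, with the selfadjoint one as a
special case.

\vspace{.2cm}

The setting is that of \cite{CKS}. Let $d$ be even and let $H$ be an operator
on $\Hh=\ell^2(\ZM^d,\CM^L)$ which is short-range, meaning that for some $C$
and some $\alpha>d+2$
\begin{equation}
\label{eq-Short}
\|\langle n|H|m\rangle\|\;\leq\;\frac{C}{1+|n-m|^\alpha}\;,
\qquad n,m\in\ZM^d\;.
\end{equation}
Write $H^s=H+\imath s\one$ and assume that the spectrum of $H$ avoids the
imaginary axis, so that
$$
g\;=\;\inf_{s\in\RM}\|(H^s)^{-1}\|^{-1}\;>\;0\;.
$$
Let $P$ be the Riesz projection of $H$ for the open left half-plane.

\vspace{.2cm}

Take an irreducible selfadjoint representation $\Gamma_1,\ldots,\Gamma_d$ of
the Clifford relations on $\CM^{d'}$, $d'=2^{d/2}$. Its grading
$\Gamma=\one\oplus(-\one)$ splits $\Hh\otimes\CM^{d'}$ as $\Kk\oplus\Kk$ with
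$\Kk=\Hh\otimes\CM^{d'/2}$. Operators on $\Hh$ are extended to these spaces
by tensoring with the identity. With $X_j$ the position operators, the Dirac
operator and the spectral localizer are
$$
D\;=\;\sum_{j=1}^d\Gamma_jX_j
\;=\;\begin{pmatrix}0&D_0^*\\ D_0&0\end{pmatrix}\;,
\qquad
L_\kappa(H)\;=\;\begin{pmatrix}-H&\kappa D_0^*\\ \kappa D_0&H^*\end{pmatrix}\;,
\qquad \kappa>0\;.
$$
One has $|D|=|X|$. The Dirac phase $F_0$ equals $D_0|X|^{-1}$ on the sites
$n\neq 0$ and the identity on the site $n=0$. It is a unitary on $\Kk$. Let
$\chi_\rho$ be the projection onto the sites $|n|\leq\rho$, which commutes
with $D$, $\Gamma$ and $F_0$, and let $L_{\kappa,\rho}(H)$ be the compression
of $L_\kappa(H)$ to $\Ran(\chi_\rho)$. The signature $\Sig$ of a matrix is
the number of its eigenvalues with positive real part minus the number with
negative real part, counted with algebraic multiplicity.

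\begin{theorem}
\label{theo-Main}
Let $H$ be short-range with $g>0$. Then $[D,H]$ and $[|D|,H]$ are bounded and
$PF_0P^*|_{\Ran(P)}$ is Fredholm. If
\begin{equation}
\label{eq-Adm}
\kappa\,\|[D,H]\|\;\leq\;\frac{g^2}{5}
\qquad\mbox{and}\qquad
\kappa\,\rho\;\geq\;4\,g\;,
\end{equation}
then
\begin{equation}
\label{eq-Gap}
L_{\kappa,\rho}(H^s)^*L_{\kappa,\rho}(H^s)\;\geq\;\frac{g^2}{4}\,\one
\qquad\mbox{for all }s\in\RM\;,
\end{equation}
and
\begin{equation}
\label{eq-Index}
\Ind\big(PF_0P^*|_{\Ran(P)}\big)\;=\;\frac{1}{2}\,\Sig(L_{\kappa,\rho}(H))\;.
\end{equation}
\end{theorem}

Some comments are in order. Pairs $(\kappa,\rho)$ satisfying \eqref{eq-Adm}
will be called admissible. The hypotheses in \cite{CKS} are
$$
\kappa\,\max\big\{\|[D,H]\|,\|[|D|,H]\|\big\}\;\leq\;\frac{g^3}{12\,\|H\|}\;,
\qquad
\kappa\,\rho\;\geq\;6\,\big(g+\|\Im m(H)\|\big)\;.
$$
They imply \eqref{eq-Adm} because $g\leq\|H\|$. Thus Theorem~\ref{theo-Main}
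contains the theorem of \cite{CKS} with its constants, and shows that
$\|H\|$, $\|\Im m(H)\|$ and $\|[|D|,H]\|$ can be dropped from the conditions.
(For other refinements of the conditions when $H=H^*$, see \cite{CS}.)

\vspace{.2cm}

The proof rests on two facts about the mass term. For a bounded operator $A$
on $\Hh$ put $M(A)=(-A)\oplus A^*$, and abbreviate $M=M(H)$, so that
$L_\kappa(H)=\kappa D+M$. Since $M(A^s)=M(A)-\imath s$, the line-gap gives
\begin{equation}
\label{eq-MGap}
\|(M-\imath s)\psi\|\;\geq\;g\,\|\psi\|\;,
\qquad s\in\RM\;,\;\;\psi\in\Kk\oplus\Kk\;.
\end{equation}
Furthermore, if $S$ is selfadjoint and off-diagonal with lower left entry
$S_0$, then
\begin{equation}
\label{eq-Anti}
S\,M(A)+M(A)^*S\;=\;
\begin{pmatrix}0&[A,S_0]^*\\ {[A,S_0]}&0\end{pmatrix}\;,
\qquad\mbox{which has norm at most }\|[S,A]\|\;.
\end{equation}
Section~\ref{sec-Fredholm} collects preliminaries. In Section~\ref{sec-Gap},
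one estimate yields both \eqref{eq-Gap} and the constancy of the signature,
for which \cite{CKS} needs a second and longer estimate. The saving comes from
interpolating linearly between two sharp truncations of $H$.
Section~\ref{sec-Count} replaces both the homotopies of \cite{CKS} and the
selfadjoint theorem. If the index exceeded the half-signature, a dimension
count would give a vector that decays under the flow of $M$ in the past and
under the flow of the localizer in the future. By \eqref{eq-MGap} and
\eqref{eq-Anti}, no such vector exists.

\vspace{.2cm}

Several ingredients come from earlier work. The identity \eqref{eq-Anti}
appears in \cite{CKS} for $S=D$. Squaring the localizer and inserting a
cut-off function controlled by its Fourier transform is the method of
\cite{LS2,CKS}. Bounded modifications of $D$ are used in \cite{LS3,BSW}, and
the operator $S_\rho$ below is essentially that of \cite{BSW}. Describing an
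index by intersections of subspaces is classical \cite{ASS}; for the
selfadjoint localizer it occurs in \cite{BSW} and in
\cite[Appendix~B]{SB} (of the latter paper I have seen only an excerpt). The
relation between indices and solutions of $\phi'=A(t)\phi$ decaying at both
ends is familiar from \cite{RS,AM}. Monotone indefinite quadratic forms go
back to Lyapunov and underlie the inertia theorem \cite{OS}. What I have not
seen elsewhere is the combination of these ideas in Section~\ref{sec-Count},
with the Dirac operator as Lyapunov form. No result of the cited papers is
assumed below.

\section{Fredholm properties}
\label{sec-Fredholm}

Introduce the bounded selfadjoint operator
$S_\rho=D\,\max\{\rho,|X|\}^{-1}$. It commutes with $\chi_\rho$, and
\begin{equation}
\label{eq-S}
S_\rho\;=\;\frac{1}{\rho}\,D\;\;\mbox{ on }\Ran(\chi_\rho)\;,
\qquad
S_\rho\;=\;\begin{pmatrix}0&F_0^*\\ F_0&0\end{pmatrix}
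\;\;\mbox{ on }\Ran(\one-\chi_\rho)\;.
\end{equation}
Commutators with $D$ and $|D|$ are understood as forms on the finitely
supported vectors, which are a core for both operators.

\begin{lemma}
\label{lem-Comm}
The operators $[D,H]$, $[|D|,H]$ and $[\rho S_\rho,H]$ have norm at most
$C_1=\sum_{k\in\ZM^d}\frac{C|k|}{1+|k|^\alpha}<\infty$. The commutator
$[F_0,P]$ is compact.
\end{lemma}

\noindent{\bf Proof.}
Each of $D$, $|D|$ and $\rho S_\rho$ is multiplication by a function
$f:\ZM^d\to\CM^{d'\times d'}$ with $\|f(n)-f(m)\|\leq|n-m|$. Indeed,
$\|\sum_jx_j\Gamma_j\|=|x|$ for $x\in\RM^d$, and the map
$x\mapsto\rho x/\max\{\rho,|x|\}$ is $1$-Lipschitz, being the nearest point
projection onto a ball. The commutator has matrix elements
$\langle n|H|m\rangle\otimes(f(n)-f(m))$, so \eqref{eq-Short} and the Schur
test give the bound $C_1$.

By \eqref{eq-S}, $F_0$ differs from the lower left entry of $S_\rho$ by an
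operator of finite rank. Hence $[F_0,H]$ lies within $C_1/\rho$ of a finite
rank operator for every $\rho$, and is compact. Now integrate
$[F_0,(z-H)^{-1}]=(z-H)^{-1}[F_0,H](z-H)^{-1}$ along the contour defining $P$.
\hfill $\Box$

\vspace{.2cm}

Modulo compact operators, the unitary $F_0$ is therefore diagonal in the
direct sum $\Kk=\Ran(P)\dotplus\Ran(\one-P)$. So its two diagonal entries are
Fredholm and their indices add up to zero. With the notation
$\nu(P)=\Ind(PF_0|_{\Ran(P)})$, this reads
\begin{equation}
\label{eq-Flip}
\nu(\one-P)\;=\;-\,\nu(P)\;.
\end{equation}
The Riesz projection of $M$ for the right half-plane is
$P\oplus(\one-P^*)$. Its range is
$$
\Ww\;=\;\Ran(P)\oplus\Ker(P^*)\;\subset\;\Kk\oplus\Kk\;.
$$

\begin{lemma}
\label{lem-Index}
The operator $PF_0P^*|_{\Ran(P)}$ and the map $B:\Ww\to\Kk$ given by
$B(u,v)=F_0u+v$ are both Fredholm with index $\nu(P)$.
\end{lemma}

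\noindent{\bf Proof.}
Since $PF_0(\one-P)$ is compact, the first operator is a compact perturbation
of $(PF_0|_{\Ran(P)})(PP^*|_{\Ran(P)})$. For $u\in\Ran(P)$ one has
$\|u\|^2=\langle P^*u,u\rangle$ and thus $\|P^*u\|\geq\|u\|$. Hence the second
factor is $\geq\one$ and invertible. Next, $B(u,v)=PF_0u+v+[F_0,P]u$. As
$\Kk$ is the orthogonal sum of $\Ran(P)$ and $\Ker(P^*)$, this exhibits $B$
as a compact perturbation of $(PF_0|_{\Ran(P)})\oplus\one$.
\hfill $\Box$

\section{Line-gap and constancy of the signature}
\label{sec-Gap}

Let $(\kappa,\rho)$ be admissible. The triangle function
$\Lambda(y)=\max\{1-|y|,0\}$ equals $\int e^{\imath py}\mu(dp)$ for the
Fej\'er probability measure $\mu(dp)=\frac{1-\cos p}{\pi p^2}\,dp$. Set
$$
G_\rho(x)\;=\;\int_{-1}^1\Lambda\big(\tfrac{2x}{\rho}+y\big)\,dy
\;=\;\int e^{2\imath px/\rho}\;\frac{2\sin p}{p}\;\mu(dp)\;.
$$
By the first formula, $G_\rho$ is even, takes values in $[0,1]$, vanishes for
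$|x|\geq\rho$, and satisfies $G_\rho(0)=1$ and $|G_\rho'|\leq\frac{2}{\rho}$.
So $G=G_\rho(D)=G_\rho(|X|)$ is a selfadjoint contraction, diagonal in the
grading, with $G\chi_\rho=G$. The second formula and Duhamel's bound
$\|[e^{\imath\tau D},H]\|\leq|\tau|\,\|[D,H]\|$ give
$\|[G,H]\|\leq\frac{4}{\rho}\|[D,H]\|$. In view of \eqref{eq-Adm},
\begin{equation}
\label{eq-G}
\|[G,M]\|\;=\;\|[G,H]\|\;\leq\;\frac{g}{5}\;,
\qquad
\|(\one-G)\psi\|\;\leq\;\frac{2}{\rho}\,\|D\psi\|
\;\leq\;\frac{\kappa}{2g}\,\|D\psi\|\;.
\end{equation}

\begin{proposition}
\label{prop-Gap}
Let $\rho'\geq\rho$, $\lambda\in[0,1]$ and
$H_\lambda=(1-\lambda)\chi_\rho H\chi_\rho+\lambda\,\chi_{\rho'}H\chi_{\rho'}$.
Then
$$
\|(L_\kappa(H_\lambda)-\imath s)\psi\|\;\geq\;\frac{g}{2}\,\|\psi\|\;,
\qquad s\in\RM\;,\;\;\psi\in\Ran(\chi_{\rho'})\;.
$$
For $\rho'=\rho$ this is \eqref{eq-Gap}.
\end{proposition}

\noindent{\bf Proof.}
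Let $\|\psi\|=1$, and put $a=\|(M(H_\lambda)-\imath s)\psi\|$ and
$b=\kappa\|D\psi\|$. Both projections commute with $D$, so
$\|[D,H_\lambda]\|\leq\|[D,H]\|$. Expanding the square and applying
\eqref{eq-Anti} with $S=D$ and $A=H_\lambda+\imath s$ gives
$$
\|(L_\kappa(H_\lambda)-\imath s)\psi\|^2\;\geq\;a^2+b^2-\tfrac{1}{5}\,g^2\;.
$$
For $\chi=\chi_\rho$ and for $\chi=\chi_{\rho'}$ one has $G\chi=G$, and hence
$G\chi M\chi=MG+[G,M]\chi$. Therefore
$\|GM(H_\lambda)-MG\|\leq\frac{g}{5}$. With \eqref{eq-MGap} and \eqref{eq-G},
$$
a\;\geq\;\|G(M(H_\lambda)-\imath s)\psi\|
\;\geq\;\|(M-\imath s)G\psi\|-\tfrac{1}{5}\,g
\;\geq\;g\,\|G\psi\|-\tfrac{1}{5}\,g
\;\geq\;\tfrac{4}{5}\,g-\tfrac{1}{2}\,b\;.
$$
By the Cauchy-Schwarz inequality,
$a^2+b^2\geq\frac{4}{5}(a+\frac{b}{2})^2\geq\frac{64}{125}\,g^2$. Finally,
$\frac{64}{125}-\frac{1}{5}>\frac{1}{4}$.
\hfill $\Box$

\begin{corollary}
\label{coro-Const}
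$\Sig(L_{\kappa,\rho}(H))$ has the same value for all admissible pairs
$(\kappa,\rho)$.
\end{corollary}

\noindent{\bf Proof.}
The signature is constant along any continuous path of matrices without
eigenvalues on the imaginary axis. By Proposition~\ref{prop-Gap}, the
restrictions of $L_\kappa(H_\lambda)$ to the invariant subspace
$\Ran(\chi_{\rho'})$ form such a path. It leads from
$L_{\kappa,\rho}(H)\oplus\kappa D|_{\Ran(\chi_{\rho'}-\chi_\rho)}$ to
$L_{\kappa,\rho'}(H)$. The second summand anticommutes with $\Gamma$ and so
has signature $0$. Thus increasing $\rho$ does not change the signature. Given
two admissible pairs, increase the smaller radius to the larger one. The
segment between the resulting pairs is admissible, and by \eqref{eq-Gap} the
signature is constant along it.
\hfill $\Box$

\section{Counting decaying solutions}
\label{sec-Count}

It remains to prove \eqref{eq-Index}. By Corollary~\ref{coro-Const} one may
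take $\kappa=4g/\rho$ with $\rho$ as large as desired, since such pairs are
admissible. Write $\chi=\chi_\rho$ and $S=S_\rho$, and extend the
finite-volume localizer to a bounded operator on $\Kk\oplus\Kk$ by
$$
\widehat{L}\;=\;4g\,S+\chi M\chi
\;=\;L_{\kappa,\rho}(H)\,\oplus\,4g\,S|_{\Ran(\one-\chi)}\;.
$$

\begin{proposition}
\label{prop-Decay}
For all sufficiently large $\rho$, the only $\psi\in\Kk\oplus\Kk$ for which
$$
\phi(t)\;=\;
\begin{cases}
e^{tM}\psi\;, & t\leq 0\;,\\
e^{t\widehat{L}}\psi\;, & t\geq 0\;,
\end{cases}
$$
decays exponentially both as $t\to-\infty$ and as $t\to+\infty$ is $\psi=0$.
\end{proposition}

\noindent{\bf Proof.}
Suppose that $\psi\neq 0$ is such a vector. Normalize it by
$\int_\RM\|\phi(t)\|^2dt=1$ and put
$\beta=(\int_0^\infty\|S\phi(t)\|^2dt)^{1/2}$. By \eqref{eq-Anti} and
Lemma~\ref{lem-Comm}, the operator $E=SM+M^*S$ has norm at most
$\delta=C_1/\rho$. Moreover,
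$S\widehat{L}+\widehat{L}^*S=8g\,S^2+\chi E\chi$. Hence
$$
\frac{d}{dt}\,\langle\phi,S\phi\rangle\;=\;
\begin{cases}
\langle\phi,E\phi\rangle\;, & t<0\;,\\
8g\,\|S\phi\|^2+\langle\chi\phi,E\chi\phi\rangle\;, & t>0\;.
\end{cases}
$$
The function $\langle\phi,S\phi\rangle$ is continuous and tends to $0$ at
$\pm\infty$. Integration over $\RM$ thus gives
\begin{equation}
\label{eq-Virial}
8g\,\beta^2\;\leq\;\delta\;.
\end{equation}
Next, $\|(\one-\chi)\xi\|\leq\|S\xi\|$ for every vector $\xi$, by
\eqref{eq-S}. From $\widehat{L}-M=4gS-(\one-\chi)M-\chi M(\one-\chi)$ and
$SM=E-M^*S$ it follows that
\begin{equation}
\label{eq-Diff}
\|(\widehat{L}-M)\xi\|
\;\leq\;(4g+\|H\|)\,\|S\xi\|+\|SM\xi\|
\;\leq\;(4g+2\|H\|)\,\|S\xi\|+\delta\,\|\xi\|\;.
\end{equation}
Being continuous at $0$, the function $\phi$ lies in the Sobolev space
$H^1(\RM,\Kk\oplus\Kk)$. The Fourier transform of $\phi'-M\phi$ is
$(\imath s-M)\widehat{\phi}(s)$, so Plancherel's theorem and \eqref{eq-MGap}
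give $\|\phi'-M\phi\|_{L^2}\geq g$. But $\phi'-M\phi$ vanishes for $t<0$ and
equals $(\widehat{L}-M)\phi$ for $t>0$. By \eqref{eq-Diff} and
\eqref{eq-Virial},
$$
g\;\leq\;(4g+2\|H\|)\,\beta+\delta
\;\leq\;(4g+2\|H\|)\,\sqrt{\frac{\delta}{8g}}\,+\,\delta\;.
$$
This is false once $\delta=C_1/\rho$ is small enough.
\hfill $\Box$

\vspace{.2cm}

\noindent{\bf Proof of \eqref{eq-Index}.}
Choose $\rho$ as in Proposition~\ref{prop-Decay}. Let $r$ be the rank of
$\chi$ on $\Kk$, and let $r_\pm$ be the dimensions of the spectral subspaces
$V_\pm$ of $L_{\kappa,\rho}(H)$ for the right and left open half-planes. By
\eqref{eq-Gap} one has $r_++r_-=2r$, so that
$\frac{1}{2}\Sig(L_{\kappa,\rho}(H))=r_+-r$.

Suppose that $\nu(P)>r_+-r$. By Lemma~\ref{lem-Index}, the map
$(\one-\chi)B:\Ww\to(\one-\chi)\Kk$ has index $\nu(P)+r$, so its kernel has
dimension larger than $r_+$. The requirement $\chi\psi\in V_-$ consists of
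$r_+$ linear conditions. Hence there is a vector $\psi=(u,v)\neq 0$ with
$$
\psi\in\Ww\;,\qquad
\chi\psi\in V_-\;,\qquad
(\one-\chi)(F_0u+v)\;=\;0\;.
$$
The spectrum of $M|_\Ww$ lies in the open right half-plane, so $e^{tM}\psi$
decays exponentially as $t\to-\infty$. By \eqref{eq-S}, the third condition
says that $S(\one-\chi)\psi=-(\one-\chi)\psi$. Therefore
$$
e^{t\widehat{L}}\psi
\;=\;e^{tL_{\kappa,\rho}(H)}\chi\psi\,+\,e^{-4gt}\,(\one-\chi)\psi\;,
$$
which decays exponentially as $t\to+\infty$ by the second condition. This
contradicts Proposition~\ref{prop-Decay}, and so
$$
\nu(P)\;\leq\;\tfrac{1}{2}\,\Sig(L_{\kappa,\rho}(H))\;.
$$
Now apply this inequality to $-H$, which has the same constants and the Riesz
projection $\one-P$. The left side changes sign by \eqref{eq-Flip}, and the
right side changes sign because
$L_{\kappa,\rho}(-H)=-\Gamma L_{\kappa,\rho}(H)\Gamma$. Thus equality holds.
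By Lemma~\ref{lem-Index} this is \eqref{eq-Index}, and
Theorem~\ref{theo-Main} is proved.
\hfill $\Box$

\begin{thebibliography}{99}

\bibitem{AM} A.~Abbondandolo, P.~Majer, {\sl Ordinary differential operators
in Hilbert spaces and Fredholm pairs}, Math. Z. {\bf 243}, 525--562 (2003).

\bibitem{ASS} J.~Avron, R.~Seiler, B.~Simon, {\sl The index of a pair of
projections}, J. Funct. Anal. {\bf 120}, 220--237 (1994).

\bibitem{BSW} G.~Berkolaiko, J.~Shapiro, B.~C.~White, {\sl The
Loring--Schulz-Baldes spectral localizer revisited}, arXiv:2512.21843.

\bibitem{CKS} A.~Cerjan, L.~Koekenbier, H.~Schulz-Baldes, {\sl Spectral
localizer for line-gapped non-hermitian systems}, arXiv:2303.09626.

\bibitem{CS} A.~Cerjan, H.~Schulz-Baldes, {\sl Detecting local topology with
the spectral localizer}, arXiv:2506.14174.

\bibitem{DSW} N.~Doll, H.~Schulz-Baldes, N.~Waterstraat, {\sl Spectral Flow}
(De Gruyter, Berlin, 2023).

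\bibitem{Dun} K.~van den Dungen, {\sl A KK-theoretic note on the spectral
localiser}, arXiv:2602.20961.

\bibitem{Kaad} J.~Kaad, {\sl Spectral localizers in KK-theory},
arXiv:2508.08668.

\bibitem{LS1} T.~Loring, H.~Schulz-Baldes, {\sl Finite volume calculation of
$K$-theory invariants}, arXiv:1701.07455.

\bibitem{LS2} T.~Loring, H.~Schulz-Baldes, {\sl The spectral localizer for
even index pairings}, J. Noncommut. Geom. {\bf 14}, 1--23 (2020).

\bibitem{LS3} T.~Loring, H.~Schulz-Baldes, {\sl Spectral flow argument
localizing an odd index pairing}, arXiv:1802.04518.

\bibitem{LSS} E.~Lozano Viesca, J.~Schober, H.~Schulz-Baldes, {\sl Chern
numbers as half-signature of the spectral localizer}, arXiv:1907.11382.

\bibitem{OS} A.~Ostrowski, H.~Schneider, {\sl Some theorems on the inertia of
general matrices}, J. Math. Anal. Appl. {\bf 4}, 72--84 (1962).

\bibitem{RS} J.~Robbin, D.~Salamon, {\sl The spectral flow and the Maslov
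index}, Bull. London Math. Soc. {\bf 27}, 1--33 (1995).

\bibitem{SB} H.~Schulz-Baldes, {\sl Spectral localizer for unbounded
topological Hamiltonians}, arXiv:2610.34138.

\end{thebibliography}

\end{document}
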